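\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\renewcommand\P{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\n{\mathbf{n}}

\begin{document}

\title{Singmaster's conjecture near the edges of Pascal's triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Singmaster conjectured that the number $N(t)$ of solutions of $\binom nm=t$ is bounded for $t\ge2$. Matom\"aki, Radziwi{\l}{\l}, Shao, Tao and Ter\"av\"ainen proved this in the region $\exp(\log^{2/3+\eps}n)\le m\le n/2$. We prove it in the region $\log^\eps n\le m\le n/2$ for every $t$ with at most $\log^{1-\eps}t$ distinct prime factors, and show that $N(t)\le\log^{o(1)}t$ for these $t$. We also show that $N(t)\le\log^{1/3+\eps}t$ for every large $t$, unless all but a factor $t^\eps$ of $t$ consists of prime powers of size at most $\log^{1+\eps}t$.
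\end{abstract}

\maketitle

\section{Introduction}

For a natural number $t\ge2$, let $N(t)$ count the pairs of integers $1\le m<n$ with
\begin{equation}\label{bnt}
\binom nm=t.
\end{equation}
The following problem was posed by Singmaster \cite{singmaster} in 1971.

\begin{conjecture}[Singmaster's conjecture]\label{conj}
One has $N(t)=O(1)$.
\end{conjecture}

The largest known value is $N(3003)=8$. Throughout we take $t$ to be large and write $L\coloneqq\log t$. A \emph{solution} will mean a pair $(n,m)$ obeying \eqref{bnt} with $1\le m\le n/2$, so that $N(t)$ is at most twice the number of solutions. A solution is determined by $m$, and the inequalities $(n/m)^m\le t\le(en/m)^m$ give
\begin{equation}\label{size}
m\le2L,\qquad \frac Lm+\log m-1\le\log n\le\frac Lm+\log m.
\end{equation}
This contains Singmaster's bound $N(t)\ll L$. Abbott, Erd\H{o}s and Hanson \cite{aeh} saved a factor $\log_2t$, and Kane \cite{kane1,kane2} reached $N(t)\ll L\log_3t/\log_2^3t$. Under Cram\'er's conjecture one has $N(t)\ll_\eps L^{2/3+\eps}$ \cite{aeh}. More recently, King and Williams \cite{kw} showed that $N(t)$ is bounded when $t$ has a proportionately large prime power factor, and Leshem and Sayag \cite{ls} showed that only $x^{o(1)}$ integers $t\le x$ have $N(t)>4$.

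Our starting point is the theorem of Matom\"aki, Radziwi{\l}{\l}, Shao, Tao and Ter\"av\"ainen \cite[Theorem 1.3]{mrstt}: if $0<\eps<1$ and $t$ is large in terms of $\eps$, then at most two solutions obey
\begin{equation}\label{interior}
m\ge\exp(\log^{2/3+\eps}n).
\end{equation}
By \eqref{size}, such solutions have $m=L^{1-o(1)}$. It is noted in \cite{mrstt} that conjectural exponential sum estimates would extend the range to $m\ge\log^Cn$ for some constant $C$.

In this paper we treat much smaller $m$, using the prime factorization of $t$. Let $\omega(t)$ be the number of distinct primes dividing $t$.

\begin{theorem}[Singmaster's conjecture near the edges]\label{main}
Let $0<\eps<1$, and suppose that $\omega(t)\le\log^{1-\eps}t$. Then there are $O_\eps(1)$ solutions with $m\ge\omega(t)^\eps$. In particular, there are $O_\eps(1)$ solutions in the region $\log^\eps n\le m\le n/2$. Furthermore, for an absolute constant $C$,
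\[
N(t)\ll_\eps\exp\left(C\sqrt{\log_2t\,\log_3t}\right).
\]
\end{theorem}

\begin{remark}
Every $t$ obeys $\omega(t)\ll\log t/\log_2t$. If $t=\binom nm$ with $m\le\log^An$, then the hypothesis holds for some $\eps=\eps(A,c)$ once the integers $n-m+1,\dots,n$ have at most $\log^{1-c}n$ prime factors on average. The normal number is $\log_2n$. On the other hand, the hypothesis fails when $t$ has a solution in the range \eqref{interior}, so Theorem \ref{main} complements the result of \cite{mrstt} and does not contain it.
\end{remark}

\subsection{An analog for integers with many prime factors}
At the cost of a weaker conclusion, we can treat all $t$ except those that are about as smooth as an integer of that size can be.

\begin{theorem}[Multiplicity of all but the smoothest integers]\label{smooth}
Let $0<\eps<1$, and let $t$ be large in terms of $\eps$. Suppose that the prime powers $p^v\,\|\,t$ exceeding $\log^{1+\eps}t$ have product at least $t^\eps$. Then there are at most $\log^\eps t$ solutions with $m\le\sqrt{\log t}$, and
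\[
N(t)\le\log^{1/3+\eps}t.
\]
\end{theorem}

\begin{remark}
We do not prove Conjecture \ref{conj}. Theorem \ref{main} does not give boundedness for the smallest $m$. Also, neither theorem applies if $t$ divides $\operatorname{lcm}(1,\dots,\lfloor L^{1+o(1)}\rfloor)$ up to a factor $t^{o(1)}$, as a primorial does. We expect that such $t$ have no solutions with $L^\eps\le m\le L^{1-\eps}$, but we cannot show this. All constants in our proofs are effective.
\end{remark}

\subsection{Strategy of proof}
For a prime $p\mid t$, let $q_p\coloneqq p^{v_p(t)}$. By a classical argument of Erd\H{o}s, for each solution $(n,m)$ there is $0\le j<m$ with $q_p\mid n-j$. Indeed, if $j$ maximizes $v_p(n-j)$, then $v_p(n-j')\le v_p(j'-j)$ for $j'\ne j$, and so
\[
v_p(t)\le v_p(n-j)+v_p\bigl(j!\,(m-1-j)!\bigr)-v_p(m!)\le v_p(n-j).
\]
We apply this to a whole \emph{family} of distinct solutions $(n_1,m_1),\dots,(n_k,m_k)$ at once. Writing $\n=(n_1,\dots,n_k)$, we fix for each $p\mid t$ a point $a_p\in\Z^k$ with
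\begin{equation}\label{cong}
\n\equiv a_p\pmod{q_p},\qquad 0\le a_{p,i}<m_i.
\end{equation}
For a set $T$ of primes dividing $t$, define the \emph{weight} and the \emph{Hilbert function}
\[
w(T)\coloneqq\frac1L\sum_{p\in T}\log q_p,\qquad
h_T(d)\coloneqq\dim\{(Q(a_p))_{p\in T}:Q\in\R[X_1,\dots,X_k],\ \deg Q\le d\}.
\]
Thus $w(T)\le1$ and $h_T(d)\le|T|$. We call a family \emph{lacunary} if any two of the $n_i$ differ by a factor of at least $L^3$. By \eqref{size}, a sufficient condition is
\begin{equation}\label{lac}
\left|\frac L{m_i}-\frac L{m_j}\right|\ge5\log L\qquad(i\ne j).
\end{equation}

Suppose that $W\coloneqq\omega(t)\le L^{1-\eps}$, with $t$ large in terms of $\eps$. Every solution has $q_p\le n$ for all $p$, and hence $t\le n^W$. Together with \eqref{size}, this gives
\begin{equation}\label{few}
W^\eps\le L^\eps\le\frac LW\le\log n\le\frac{2L}m,\qquad m\le2W.
\end{equation}
In this situation we put $S\coloneqq\{p\mid t:\log q_p\ge L/2W\}$, so that $w(S)\ge1/2$. Theorem \ref{main} comes from comparing upper and lower bounds for the rank $h_S(1)$.

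\begin{proposition}[Rank estimate]\label{upper}
Let $0<\eps\le1/3$, and suppose that $W\le L^{1-\eps}$ is large in terms of $\eps$.
\begin{itemize}
\item[(i)] A family with all $m_i\ge W^\eps$ has $h_S(1)\ll_\eps1$.
\item[(ii)] If $M\le W^\eps$, a family with all $m_i\in[M,2M]$ has $\log h_S(1)\ll\sqrt{\log W\log_2W}$.
\end{itemize}
\end{proposition}

\begin{proposition}[Independence estimate]\label{lower}
Consider a family of $k$ solutions.
\begin{itemize}
\item[(i)] If it is lacunary and $w(T)L>\max_i\log n_i+4\log L$, then $k\le2h_T(1)$.
\item[(ii)] If $W$ is as in Proposition \ref{upper} and all $m_i\in[M,2M]$ for some $M\ge10$, then $k\le81^{h_S(1)}$.
\end{itemize}
\end{proposition}

\begin{proof}[Deduction of Theorem \ref{main}]
We may assume that $\eps\le1/3$, and by \eqref{size} and \eqref{few} that $t$ and $W$ are large in terms of $\eps$. By \eqref{few}, Proposition \ref{lower}(i) applies with $T=S$ to any lacunary family with all $m_i\ge10$.

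Propositions \ref{upper}(i) and \ref{lower}(ii) show that each dyadic range of $m\ge W^\eps$ contains $O_\eps(1)$ solutions. Take one solution from every second occupied range. If $m'\ge2m$ then $L/m-L/m'\ge L/2W$, so this family is lacunary by \eqref{lac}. By Propositions \ref{upper}(i) and \ref{lower}(i) it has $O_\eps(1)$ members, which proves the first claim. If $m\ge\log^\eps n$, then $W\le L\le m\log n\le m^{2/\eps}$, so the second claim follows from the first with $\eps/2$ in place of $\eps$.

The solutions with $m\le2W^\eps\le2L^{1/3}$ form a lacunary family. The last claim therefore follows from Propositions \ref{upper}(ii) and \ref{lower}(i), on summing over $O(\log W)$ dyadic ranges.
\end{proof}

Theorem \ref{smooth} also rests on two propositions.

\begin{proposition}[Lacunary estimate]\label{lacunary}
Under the hypotheses of Theorem \ref{smooth}, every lacunary family has fewer than $L^\eps$ members.
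\end{proposition}

\begin{proposition}[Archimedean estimate]\label{arch}
If $L^{1/2}\log^2L\le M\le L/(100\log L)$, then there are $O(LM^{-1}\log^7L)$ solutions with $M\le m\le2M$.
\end{proposition}

\begin{proof}[Deduction of Theorem \ref{smooth}]
List the solutions with $m\le M$ in order of $m$, and keep every $\lceil5M^2L^{-1}\log L\rceil$-th one. The result is lacunary by \eqref{lac}. Proposition \ref{lacunary}, applied with $\eps/2$, thus shows that $O(L^{\eps/2}(1+M^2L^{-1}\log L))$ solutions have $m\le M$. Taking $M=L^{1/2}$ gives the first claim.

For the second, take $M=L^{2/3}$, and use Proposition \ref{arch} for $L^{2/3}\le m\le L/(100\log L)$. The remaining solutions have $\log n\ll\log m$ by \eqref{size}. They obey \eqref{interior} with exponent $3/4$, so there are at most two of them.
\end{proof}

\begin{remark}
Proposition \ref{arch} is a routine auxiliary function argument in the style of Schneider and of Bombieri and Pila \cite{bp}, and we claim no novelty for it. Combined with \cite{mrstt} and the trivial count for small $m$, it gives $N(t)\le L^{1/2+o(1)}$ for all $t$. It gives nothing when $m\le L^{1/2}$, which is why Propositions \ref{upper} and \ref{lacunary} are needed.
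\end{remark}

\subsection{Proof methods}
By \eqref{cong}, the very large point $\n$ is congruent to many small points. A polynomial of low degree and height that vanishes at a small proportion of the $a_p$ must therefore vanish at $\n$. If the moduli $q_p$ are large, it must then vanish at all the $a_p$. So small subsets of $S$ have nearly the same Hilbert function as $S$. We show that when $h_S(1)$ is large, one can find many such subsets that are separated by polynomials modulo an auxiliary prime. The Hilbert function then grows so quickly that it exceeds $|S|$, which is absurd.

When the moduli are only slightly larger than $L$, the polynomial has to vanish at $\n$ to high order. To afford this we cluster the points $a_p$ in a suitable Euclidean metric, and we reduce the number of variables by a projection.

Polynomials vanishing to high order at $\n$ are used in the algorithms of Howgrave-Graham \cite{hg} and of Cohn and Heninger \cite{ch} for approximate common divisors. Propagation of vanishing from a small subset through congruences appears in work of Walsh \cite{walsh} on the inverse sieve. Clustering at a real or finite place goes back to the determinant method \cite{bp,hb}. Other borrowed ideas are credited where they occur.

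\subsection{Notation}
Both $X\ll Y$ and $X=O(Y)$ mean $|X|\le CY$ for a constant $C$, whose dependence on parameters is shown by subscripts unless stated otherwise. We write $\log_2=\log\log$ and $\log_3=\log\log\log$. For a polynomial $Q$, $\|Q\|$ is the sum of the absolute values of its coefficients. We say that $Q$ \emph{vanishes on $T$} if $Q(a_p)=0$ for all $p\in T$.

\section{Divisibility estimates}

\begin{lemma}[Vanishing at the large point]\label{vanish}
Let $Q\in\Z[X_1,\dots,X_k]$ have degree at most $d$ and vanish on $T$. If $w(T)L>\log\|Q\|+d\max_i\log n_i$, then $Q(\n)=0$.
\end{lemma}

\begin{proof}
By \eqref{cong}, $Q(\n)$ is divisible by $\prod_{p\in T}q_p$, which exceeds $|Q(\n)|$.
\end{proof}

We will often use the fact that the values on $T$ of a polynomial of degree at most $d$ are determined by its values at $h_T(d)$ fixed points of $T$.

\begin{proof}[Proof of Proposition \ref{lower}]
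(i) Let $H=\lfloor4L^2\rfloor$. There are $(H+1)^k$ linear forms with coefficients in $\{0,\dots,H\}$. By \eqref{size}, their values at each $a_p$ lie in $\{0,\dots,H^2\}$. If $k>2h_T(1)$, two of them agree on $T$. Their difference $Q$ has $\|Q\|\le L^4$, so $Q(\n)=0$ by Lemma \ref{vanish}. But by lacunarity the largest non-zero term of $Q(\n)$ exceeds all the others combined, a contradiction.

(ii) We claim that $\max_{p\in S}|a_{p,i}-a_{p,j}|>M/20$ whenever $m_i<m_j$. If not, then $\prod_{p\in S}q_p\ge e^{L/2}$ divides
\[
\prod_{c\in\Z,\ |c|\le M/20}(n_i-n_j-c).
\]
By \eqref{few}, this product has absolute value at most $\exp((M/10+1)2L/M)\le e^{2L/5}$. It is therefore zero, and $|n_i-n_j|\le M$. Since $n_j\ge\exp(L^\eps)$ and $M\le2L$, we obtain
\[
\binom{n_i}{m_i}\le\left(1+\frac M{n_j-m_i}\right)^{m_i}\binom{n_j}{m_i}<2\binom{n_j}{m_i}<\binom{n_j}{m_i+1}\le\binom{n_j}{m_j},
\]
contradicting \eqref{bnt}. This proves the claim.

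The $k$ functions $p\mapsto a_{p,i}$ on $S$ lie in a space of dimension $h_S(1)$. In the supremum norm, the balls of radius $M/40$ around them are disjoint and lie in a ball of radius $81M/40$. Comparing volumes finishes the proof.
\end{proof}

\section{The rank bound}

In this section we prove Proposition \ref{upper}. Let $\eps$ and $W$ be as in that proposition. Fix a family with all $m_i\ge M$, where $100\le M\le W^\eps$. The coordinates of the $a_p$ are at most $2W$, and $h_S(d)\le W$ for every $d$.

\begin{lemma}[Small subsets have large Hilbert function]\label{spread}
If $1\le d\le M^{1/4}$ and $T\subset S$ has $w(T)\ge M^{-1/2}$, then $h_S(d)\le2h_T(d)$.
\end{lemma}

\begin{proof}
Put $H=(2W)^{d+1}$. Since $d\le W^{\eps/4}$, \eqref{few} gives $H^2<\exp(L/2W)$. Choose $h_S(d)$ monomials of degree at most $d$ that are linearly independent on $S$, and form all their combinations with coefficients in $\{0,\dots,H\}$. The values of these at each $a_p$ lie in $\{0,\dots,H^2\}$.

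If $h_S(d)>2h_T(d)$, two combinations agree on $T$. Their difference $Q$ vanishes on $T$ but not on $S$. By \eqref{few},
\[
\log\|Q\|+d\max_i\log n_i\le\frac L{2W}+\frac{2dL}M\le\frac{3dL}M<w(T)L.
\]
So $Q(\n)=0$ by Lemma \ref{vanish}, and hence $q_p\mid Q(a_p)$ for all $p\in S$. Since $|Q(a_p)|\le H^2<q_p$, the polynomial $Q$ vanishes on $S$, a contradiction.
\end{proof}

Let $\ell$ be a prime. An \emph{$(R,\Delta)$-system modulo $\ell$} consists of sets $T_1,\dots,T_R\subset S$, each of weight at least $M^{-1/2}$, and integer polynomials $g_1,\dots,g_R$ of degree at most $\Delta$, such that
\[
g_i(a_p)\equiv1_{i=j}\pmod\ell\qquad(p\in T_j).
\]

\begin{lemma}[Growth]\label{growth}
Suppose there is an $(R,\Delta)$-system modulo $\ell$, with $\Delta\ge1$. Then
\begin{equation}\label{key}
\log(R/4)\log M\le4\log(1+b\Delta)\log W,\qquad\text{where}\quad b\coloneqq\left\lfloor\frac{4\log2W}{\log\ell}\right\rfloor+1.
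\end{equation}
\end{lemma}

\begin{proof}
We may take $\Delta$ to be an integer. Let $1\le d\le M^{1/4}$ and $r_i=h_{T_i}(d)$. The matrix of values on $T_i$ of the monomials of degree at most $d$ has a non-zero $r_i\times r_i$ minor, of absolute value at most $(r_i(2W)^d)^{r_i}\le(2W)^{2dr_i}$. The product of the $r_i$ non-zero entries in the Smith normal form of the matrix divides this minor. As $\ell^{bd}>(2W)^{4d}$, fewer than half of these entries are divisible by $\ell^{bd}$. Hence the image $G_i$ in $(\Z/\ell^{bd}\Z)^{T_i}$ of the integer polynomials of degree at most $d$ needs at least $r_i/2$ generators.

Modulo $\ell^{bd}$, the polynomial $g_i^{bd}$ takes unit values on $T_i$ and vanishes on the other $T_j$. So the polynomials $\sum_ig_i^{bd}Q_i$, with $Q_i$ integral of degree at most $d$, have an image isomorphic to the $\ell$-group $\bigoplus_iG_i$. This group needs at least $\sum_ir_i/2$ generators. It is also a quotient of a free abelian group of rank at most $h_S((1+b\Delta)d)$. By Lemma \ref{spread},
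\[
h_S((1+b\Delta)d)\ge\frac12\sum_{i=1}^Rh_{T_i}(d)\ge\frac R4h_S(d).
\]
Starting from $d=1$, we may apply this at least $\log M/(4\log(1+b\Delta))$ times. Since $1\le h_S\le W$, we obtain \eqref{key}.
\end{proof}

\begin{lemma}[Selection of an auxiliary prime]\label{select}
Let $r\ge1$ be an integer with $32r\le h_S(1)$, let $M^{-1/2}\le\tau\le1/25$, and let $\Lambda\ge C\log W$ for a large absolute constant $C$. Then for some prime $\Lambda<\ell\le2\Lambda$ there is either an $(r,1)$-system modulo $\ell$, or an $(R,\ell\log W)$-system modulo $\ell$ with $R\ge1/(200\tau)$.
\end{lemma}

\begin{proof}
Call $\ell$ \emph{bad} if there is a set $E_\ell\subset S$ of weight at least $1/4$ on which the vectors $(1,a_p)$ have rank at most $r$ modulo $\ell$. Let $s$ be the number of primes in $(\Lambda,2\Lambda]$, and suppose that all of them are bad.

The set of $p$ lying in at least $s/8$ of the sets $E_\ell$ has weight at least $1/8$. By Lemma \ref{spread}, it contains $16r$ primes whose vectors $(1,a_p)$ are linearly independent. These vectors have a non-zero maximal minor, of absolute value at most $(2W)^{32r}$. If $e_\ell$ of the chosen primes lie in $E_\ell$, then the $\ell$-adic valuation of this minor is at least $e_\ell-r$. As $\sum_\ell(e_\ell-r)\ge2rs-rs=rs$, we get $s\log\Lambda\le32\log2W$. For large $C$ this contradicts Chebyshev's bound $s\log\Lambda\gg\Lambda$.

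So we may fix $\ell$ that is not bad. Partition $S$ into classes according to $a_p\bmod\ell$. Suppose first that the classes of weight at least $\tau$ have total weight at least $1/4$. Then $r$ of them correspond to affinely independent points of $\F_\ell^k$, and affine functions dual to these points give an $(r,1)$-system.

Otherwise the union $S'$ of the remaining classes has weight at least $1/4$. Let $j$ be minimal with $\ell^j\ge1/\tau$, so that $j\le\log W$. For a linear map $\phi\colon\F_\ell^k\to\F_\ell^j$, put $S'_y=\{p\in S':\phi(a_p)=y\}$. A uniformly random $\phi$ identifies two given classes with probability $\ell^{-j}$. Hence some $\phi$ has
\[
\sum_yw(S'_y)^2\le\tau+\ell^{-j}\le2\tau.
\]
The sets $S'_y$ of weight at most $16\tau$ then have total weight at least $1/8$. Grouping them greedily gives at least $(1/8-\tau)/(17\tau)\ge1/(200\tau)$ disjoint unions, each of weight in $[\tau,17\tau]$. Every function on $\F_\ell^j$ is a polynomial of degree at most $j(\ell-1)$, and composing indicator functions with $\phi$ gives the required $g_i$.
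\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Let $r=\lfloor h_S(1)/32\rfloor$. We may assume $r\ge10^6$.

For (i), apply Lemma \ref{select} with $M=W^\eps$, $\tau=M^{-1/2}$ and $\Lambda=W^{\eps^2/100}$, so that $b\ll_\eps1$. In the second alternative, the left side of \eqref{key} is at least $(\eps^2/2-o(1))\log^2W$, while the right side is at most $(\eps^2/25+o(1))\log^2W$. So the first alternative holds, and \eqref{key} gives $\log(r/4)\le4\eps^{-1}\log(1+b)\ll_\eps1$.

For (ii), we have $h_S(1)\le k+1\le M+2$, and so $r\le M$. Apply Lemma \ref{select} with $\tau=r^{-1/2}$ and $\Lambda=C\log W$. In both alternatives $R\ge\sqrt r/200$ and $\log(1+b\Delta)\ll\log_2W$. Thus \eqref{key} gives $\log^2r\ll\log W\log_2W$.
\end{proof}

\section{The lacunary bound}

We now prove Proposition \ref{lacunary}. The first step shows that if the Hilbert function has stopped growing, then some small subset has a proportionately small Hilbert function.

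\begin{lemma}[Clustering]\label{cluster}
Let $0<\eta<1$, let $D\ge d\ge1$ be integers, and put $b=\lceil(6D+2)/\eta\rceil$ and $F=D+bd$. Let $t$ be large in terms of $\eta$ and $D$. Fix a family, and let $T$ be a set of at most $L$ primes dividing $t$, with the probability measure $\P=w/w(T)$. Put $h=h_T(F)$, and assume that
\begin{equation}\label{robust}
h_U(d)\ge L^{-\eta}h\quad\text{whenever $U\subset T$ and $\P(U)\ge1/2$.}
\end{equation}
Then for any $0<\tau\le1$ there is $T'\subset T$ with $\P(T')\ge\tau$ and $h_{T'}(D)\ll L^{10\eta}(1+\tau h)$.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of metric.} This step is a variant of arguments of Forster \cite{forster} and of Dunagan and Vempala \cite{dv}. Let $v_p$ be the integer vector of values at $a_p$ of the monomials of degree at most $d$, and let $\beta=L^{2\eta}/h$. Given an invertible linear map $G$, put $U=\{p\in T:|Gv_p|\ge1/2\}$. Set $u_p=Gv_p/|Gv_p|$ for $p\in U$, and $u_p=0$ otherwise. We claim that some $G$ has
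\begin{equation}\label{iso}
\P(U)\ge1/2,\qquad\E_p\langle y,u_p\rangle^2\le\beta\quad\text{for all unit vectors $y$.}
\end{equation}

Start from the identity. While some $y$ violates the second condition, compose $G$ on the left with the map that halves $y$ and fixes $y^\perp$. For $p\in U$ this multiplies $|Gv_p|^2$ by $1-\frac34\langle y,u_p\rangle^2$. So the quantity $\E_p\log\max(|Gv_p|^2,1/16)$, which is initially $O_d(\log L)$, drops by at least $3\beta/4$. The process thus ends after $N_0\ll_d\beta^{-1}\log L$ steps, and $N_0<L^{-\eta}h$.

Suppose that $r$ of the vectors $v_p$ with $p\notin U$ are independent. Their $r$-dimensional volume is at least $1$, and each step reduces it by at most a factor $2$. The final volume is at most $2^{-r}$, so $r\le N_0$. By \eqref{robust} we have $\P(T\setminus U)<1/2$, and \eqref{iso} follows.

\emph{Step 2: the clusters.} Put $K(p,p')=\langle u_p,u_{p'}\rangle$ and $\lambda=L^{-\eta}/3$. The positive semi-definite matrix $\E_p(u_p\otimes u_p)(u_p\otimes u_p)^{\mathsf T}$ has trace at least $1/2$ and rank at most $h_T(2d)\le h$. Its squared Hilbert--Schmidt norm $\E K^4$ is therefore at least $1/(4h)$. Since $\E K^2\le\beta$,
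\[
\P\times\P\,(|K|\ge\lambda)\ge\frac1{4h}-\lambda^2\beta\ge\frac1{8h}.
\]
Draw $R=\lceil\lambda^4/2\beta\rceil\le L$ primes $p_1,\dots,p_R$ independently from $\P$, and define the disjoint sets
\[
T_i=\{p\in T:|K(p_i,p)|\ge\lambda,\text{ and }|K(p_j,p)|\le\lambda^2\text{ for all }j\ne i\}\subset U.
\]
For fixed $p$, by \eqref{iso}, the conditions with $j\ne i$ all hold with probability at least $1-(R-1)\beta/\lambda^4\ge1/2$. We can therefore fix the $p_i$ so that
\begin{equation}\label{cells}
\sum_i\P(T_i)\ge\frac R{16h}\gg L^{-6\eta},\qquad\P(T_i)\le\frac\beta{\lambda^2}\ll\frac{L^{4\eta}}h.
\end{equation}

\emph{Step 3: ranks of the clusters.} For $E\subset T$, let $V_E$ be the integer matrix of values on $E$ of the monomials of degree at most $D$. Its operator norm is at most $L^{3D}$. Let $r_i$ be the number of singular values of $V_{T_i}$ that are at least $L^{-3D-1}$. There is then an $r_i$-dimensional space $\mathcal Q_i$ of polynomials of degree at most $D$ on which $\|Q\|_{\ell^2(T_i)}\ge L^{-3D-1}|Q|$, where $|Q|$ is the Euclidean norm of the coefficients.

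Take $Q_i\in\mathcal Q_i$, not all zero, and let $|Q_j|$ be the largest of their norms. The function $\sum_iK(p_i,p)^bQ_i(a_p)$ has $\ell^2(T_j)$ norm at least
\[
\left(\lambda^bL^{-3D-1}-R\lambda^{2b}L^{3D}\right)|Q_j|>0.
\]
After multiplication by $|Gv_p|^b$, this function agrees on $U$ with a polynomial in $a_p$ of degree at most $F$. Hence
\begin{equation}\label{total}
\sum_ir_i\le h.
\end{equation}

If $T'=\bigcup_{i\in I}T_i$, then $V_{T'}$ differs from a matrix of rank at most $\sum_{i\in I}r_i$ by a matrix of norm at most $\sqrt RL^{-3D-1}$. So at most $\sum_{i\in I}r_i$ of its singular values are at least $L^{-3D}$. On the other hand, the non-zero singular values of an integer matrix have product at least $1$. Here each is at most $L^{3D}$, so at least half of them are at least $L^{-3D}$. Thus $h_{T'}(D)\le2\sum_{i\in I}r_i$.

If $\tau>\sum_i\P(T_i)$, then $T'=T$ suffices by \eqref{cells}. Otherwise, take the non-empty $T_i$ in increasing order of $r_i/\P(T_i)$ until their union $T'$ has measure at least $\tau$. By \eqref{cells} and \eqref{total},
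\[
h_{T'}(D)\le\frac{2\P(T')h}{\sum_i\P(T_i)}\ll L^{6\eta}(\tau h+L^{4\eta}).\qedhere
\]
\end{proof}

The second step reduces the number of variables, at little cost when $D$ is much larger than $d$.

\begin{lemma}[Projection]\label{project}
Let $x\ge2$ and $d,D\ge1$ be integers with $2x^{d+D}\le h_T(d)$. Then there are affine forms $z_{i,j}$ in $X_1,\dots,X_k$, for $1\le i\le D$ and $1\le j\le x$, with coefficients in $\{1,\dots,2D\}$, such that the products $z_{1,j_1}\cdots z_{D,j_D}$ span a space of dimension at least $\frac12(x/4)^D$ on $T$.
\end{lemma}

\begin{proof}
Let $A\subset\R^T$ be the space of affine functions of $a_p$. For spaces of functions $B,B'$, write $BB'$ for the span of all products. Passing to a subset of $T$ of size $h_T(d)$, we may assume $A^d=\R^T$. We claim that if $Z_1,\dots,Z_j$ are each spanned by $x$ generic elements of $A$, then
\begin{equation}\label{generic}
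\dim(Z_1\cdots Z_j)|_U\ge(x/4)^j\quad\text{for all $U\subset T$ with $|U|\ge2x^{d+j}$.}
\end{equation}
For $j=0$ the product is the space of constants, and the claim is trivial. Assume it for $j$, and let $|U|\ge2x^{d+j+1}$. The condition is Zariski open and there are finitely many $U$, so it suffices to find one $Z_{j+1}$ that works for this $U$.

Let $U_0$ be a smallest subset of $U$ minimizing $\dim(Z_1\cdots Z_j)|_{U_0}-x^{-d}|U_0|$. Comparison with $U$ gives $|U_0|\ge|U|-x^{d+j}\ge2x^{d+j}$. We now restrict all functions to $U_0$, so that $B\coloneqq Z_1\cdots Z_j$ has dimension at least $(x/4)^j$. If a non-zero subspace $B'\subset B$ has support $E$, then comparison of $U_0$ with $U_0\setminus E$ gives
\begin{equation}\label{support}
\dim A^dB'=|E|>x^d\dim B'.
\end{equation}

Next we use Petridis's proof \cite{petridis} of Pl\"unnecke's inequality, in a linear form as in \cite{lecouvey}. Let $B_0$ minimize the ratio $\dim AB'/\dim B'$ over non-zero $B'\subset B$, and let $\kappa$ be the minimum. We show that $\dim CAB_0\le\kappa\dim CB_0$ for every space of functions $C$, by adjoining one function $c$ at a time. Put $B'=\{f\in B_0:cf\in CB_0\}$. Adjoining $c$ to $C$ increases $\dim CB_0$ by exactly $\dim B_0-\dim B'$, and increases $\dim CAB_0$ by at most
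\[
\dim AB_0-\dim AB'\le\kappa(\dim B_0-\dim B'),
\]
as required. It follows that $\dim A^dB_0\le\kappa^d\dim B_0$, so $\kappa>x$ by \eqref{support}.

Now let $C$ be any space of functions with $\dim C\le\frac{x-1}2\dim B$. Following Flanders \cite{flanders}, choose $z\in A$ to maximize the rank of the map $f\mapsto zf\bmod C$ on $B$, and let $B'$ be the kernel. Then $AB'\subset C+zB$, since otherwise a small perturbation of $z$ would give a larger rank. If the rank were less than $\frac12\dim B$, we would have
\[
\tfrac x2\dim B<\dim AB'<\dim C+\tfrac12\dim B,
\]
which is impossible. So adding $zB$ to $C$ increases the dimension by at least $\frac12\dim B$. Starting from $C=0$, at most $x$ such choices of $z$ give $\dim Z_{j+1}B\ge\frac{x-1}2\dim B\ge\frac x4\dim B$. This proves \eqref{generic}.

By the case $j=D$, the matrix of values of the products has a minor of some order $s\ge(x/4)^D$ which is a non-zero polynomial in the coefficients of the $z_{i,j}$. Its degree is at most $Ds$. By the Schwartz--Zippel lemma with multiplicities \cite[\S2]{dkss}, a non-zero polynomial of degree $\Delta$ has average order of vanishing at most $\Delta/|I|$ on a grid $I\times\dots\times I$. So our minor vanishes to order at most $s/2$ at some point with coordinates in $\{1,\dots,2D\}$. The order of vanishing of a determinant is at least the corank, so the rank at that point is at least $s/2$.
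\end{proof}

\begin{proof}[Proof of Proposition \ref{lacunary}]
Implied constants may depend on $\eps$. In this proof we put
\[
S=\{p\mid t:q_p>L^{1+\eps}\},\qquad\eta=\eps^2/200,\qquad k=\lfloor L^{20\eta}\rfloor,
\]
so that $w(S)\ge\eps$ and $|S|\le L$. Suppose the proposition fails. By the pigeonhole principle there is a lacunary family of $k$ solutions with $M/2\le m_i\le M$, where $L^{\eps/2}\le M\le2L$. By \eqref{size},
\begin{equation}\label{nu}
\log n_i\ll\frac{L\log L}M.
\end{equation}

For $d\ge1$ put $D(d)=\lceil d/\eta\rceil$, and let $F(d)$ be the corresponding $F$ in Lemma \ref{cluster}. Let $J=\lfloor1/\eta\rfloor+1$, $d_J=1$, and $d_j=F(d_{j+1})$ for $0\le j<J$. Starting with $S_0=S$, choose for as long as possible $S_{j+1}\subset S_j$ with
\[
w(S_{j+1})\ge\tfrac12w(S_j),\qquad h_{S_{j+1}}(d_{j+1})<L^{-\eta}h_{S_j}(d_j).
\]
This cannot succeed $J$ times, as the Hilbert functions lie in $[1,L]$. We thus obtain a set $T\subset S$ with $w(T)\gg1$, and a degree $d\ll1$, for which \eqref{robust} holds with $D=D(d)$ and $h=h_T(F(d))$.

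Lemma \ref{cluster} gives $T'\subset T$ with
\begin{equation}\label{weight}
w(T')\ge M^{-1}\log^2L
\end{equation}
and $h_{T'}(D)\ll L^{10\eta}(1+hM^{-1}\log^2L)$. By \eqref{nu} and Proposition \ref{lower}(i), $h_{T'}(D)\ge h_{T'}(1)\ge k/2$. The second term in the upper bound must therefore dominate, and
\begin{equation}\label{small}
h_{T'}(D)\le L^{11\eta}h/M.
\end{equation}

Let $x=\lfloor(h_T(d)/2)^{1/(d+D)}\rfloor$. Since $k/2\le h_T(d)\le L$, we have $2\le x\le L^{1/D}$. Since $d/D\le\eta$, we also have $x^D\gg L^{-\eta}h_T(d)\ge L^{-2\eta}h$. Let $z=(z_{i,j})\colon\Z^k\to\Z^{Dx}$ be given by Lemma \ref{project}. There are then $s$ monomials of degree $D$ in $Dx$ variables, with
\[
L^{-2\eta}h\ll s\le L,
\]
whose compositions with $z$ are linearly independent on $T$.

Let $\rho\ll1$ be the least integer with $L^{(1+\eps)\rho}\ge L^2(kM)^D$. Then
\begin{equation}\label{jets}
x^{\rho-1}\le L^{(\rho-1)/D}\le(L^{2/D}kM)^{1/(1+\eps)}\le L^{22\eta}M^{1-\eps/2}\le L^{-28\eta}M.
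\end{equation}
For each of the $2^s$ subset sums $Q$ of our monomials, record the integers $(\partial^\alpha Q)(z(a_p))$ for all $p\in T'$ and $|\alpha|<\rho$. These integers have size $L^{O(1)}$, and there are $O(x^{\rho-1})$ multi-indices $\alpha$. For each $\alpha$, the values are determined by $h_{T'}(D)$ of them. By \eqref{small} and \eqref{jets}, the logarithm of the number of possible records is
\[
\ll x^{\rho-1}h_{T'}(D)\log L\le L^{-17\eta}h\log L=o(s).
\]
So two subset sums have the same record. Let $Q$ now denote their difference.

For $|\alpha|<\rho$, the polynomial $(\partial^\alpha Q)\circ z$ vanishes on $T'$, and it has bounded degree and norm $L^{O(1)}$. By Lemma \ref{vanish}, \eqref{nu} and \eqref{weight}, it vanishes at $\n$. The Taylor expansion of $Q$ at $z(\n)$ thus has integer coefficients and no terms of degree below $\rho$. Hence $q_p^\rho\mid Q(z(a_p))$ by \eqref{cong}. But for $p\in S$,
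\[
|Q(z(a_p))|\le s\,(2D(k+1)M)^D<L^2(kM)^D<q_p^\rho.
\]
So $Q\circ z$ vanishes on $S$, contradicting the linear independence on $T$.
\end{proof}

\begin{remark}
The saving in \eqref{jets} comes entirely from the inequality $q_p>L^{1+\eps}$. It disappears when the moduli have size $L^{1+o(1)}$, which is the reason for the exception in Theorem \ref{smooth}.
\end{remark}

\section{The Archimedean bound}

It remains to prove Proposition \ref{arch}. Write
\[
\nu=L/M\ge100\log L,\qquad\delta=\log^{-3/2}L,\qquad r=M\log^{-2}L,\qquad A=\lceil\log^7L\rceil.
\]
Fix $m_0\in[M,2M]$. It suffices to show that fewer than $k_1\coloneqq\lceil\nu\log^5L\rceil$ solutions have $m$ in the interval $I\coloneqq[m_0-r,m_0+r]\cap[M,2M]$. Suppose otherwise.

We first approximate $n$ by a holomorphic function of $m$. On the disc $|z-m_0|\le m_0-\delta M$, define $Y(z)=\exp((L+\log\Gamma(z+1))/z)$. By Stirling's formula,
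\begin{equation}\label{Y}
\log|Y(z)|=L\operatorname{Re}(1/z)+\log|z|+O(1).
\end{equation}
As $\operatorname{Re}(1/z)\ge1/(4M)$ on the disc, we have $|Y(z)|\ge L^{25}$. For $a\ge1$, let $s_a$ be the polynomial with $s_a(m)=\frac1m\sum_{0\le j<m}j^a$. In terms of Stirling numbers of the second kind,
\[
s_a(z)=\sum_{i=1}^a\genfrac\{\}{0pt}{}{a}{i}\frac{(z-1)\cdots(z-i)}{i+1},
\]
so $|s_a(z)|\le(a(|z|+a))^a\le L^{2a}$ for $a\le A$. The map
\[
\Psi_z(\xi)=\sum_{a=1}^A\frac{s_a(z)}{aY(z)^a}e^{-a\xi}
\]
therefore sends the disc $|\xi|\le1$ into itself, with Lipschitz constant at most $1/2$. Its fixed point $\xi(z)$ is holomorphic in $z$, and we put $f(z)=Y(z)e^{\xi(z)}$.

For a solution $(n,m)$ with $m\in I$, we have $m/n\le e^{-\nu/3}$ by \eqref{size}. From \eqref{bnt},
\[
\xi_0\coloneqq\log\frac n{Y(m)}=-\frac1m\sum_{0\le j<m}\log\left(1-\frac jn\right)=\sum_{a=1}^\infty\frac{s_a(m)}{an^a}=\Psi_m(\xi_0)+O(e^{-A\nu/3}),
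\]
and $|\xi_0|\le1$. Hence $f(m)=n(1+O(e^{-A\nu/3}))$.

Let $D=2\lceil\nu\rceil$, $J=\lceil\log L\rceil$ and $k_0=DJ/2$. By Siegel's lemma there is a non-zero $P\in\Z[X,Z]$, with $\deg_XP<D$, $\deg_ZP<J$ and $\log\|P\|\ll\nu\log L$, such that $P(m,n)=0$ for $k_0$ of our solutions. Put $\Phi(z)=P(z,f(z))$. Every solution with $m\in I$ obeys
\begin{equation}\label{close}
|\Phi(m)-P(m,n)|\le e^{-A\nu/4}.
\end{equation}
Suppose that $P$ vanishes at $k\le k_1$ of these solutions, and that $r\le r_1$ and $r_1+1\le r_2\le m_0-\delta M$. Hermite's interpolation formula and \eqref{close} give, for $|z-m_0|\le r_1$,
\begin{equation}\label{hermite}
|\Phi(z)|\le L\left(\frac{r_1+r}{r_2-r}\right)^k\max_{|\zeta-m_0|=r_2}|\Phi(\zeta)|+kL^ke^{-A\nu/4}.
\end{equation}
The last term is $o(1)$ by the choice of $A$.

Apply \eqref{hermite} first with $k=k_0\ge\nu\log L$, $r_1=r$ and $r_2=M/2$. The ratio is at most $1/\log L$, and the maximum is at most $\exp(O(\nu\log L))$ by \eqref{Y}. So $\Phi=o(1)$ on $I$. By \eqref{close}, the integer $P(m,n)$ vanishes for every solution with $m\in I$.

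We may now apply \eqref{hermite} with $k=k_1$, $r_1=m_0-2\delta M$ and $r_2=m_0-\delta M$. The ratio is at most $1-\delta/3$, and the maximum is at most $\exp(O(\nu\log^{5/2}L))$. Since $\delta k_1\ge\nu\log^{7/2}L$, we get $\Phi=o(1)$ on $[2\delta M,3\delta M]$.

As $M\ge L^{1/2}\log^2L$, this interval contains more than $D$ integers. So for some integer $z$ in it, $P(z,\cdot)$ is a non-zero integer polynomial, of norm at most $\exp(O(\nu\log L))$. By \eqref{Y} we have $|f(z)|\ge\exp(\frac13\nu\log^{3/2}L)$. The leading term of $P(z,f(z))$ thus dominates, and $|\Phi(z)|\ge1/2$. This contradiction proves Proposition \ref{arch}, and with it Theorem \ref{smooth}.

\begin{thebibliography}{99}

\bibitem{aeh} H. L. Abbott, P. Erd\H{o}s, D. Hanson, \emph{On the number of times an integer occurs as a binomial coefficient}, Amer. Math. Monthly \textbf{81} (1974), 256--261.

\bibitem{bp} E. Bombieri, J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

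\bibitem{ch} H. Cohn, N. Heninger, \emph{Approximate common divisors via lattices}, Proceedings of ANTS X; arXiv:1108.2714.

\bibitem{dv} J. Dunagan, S. Vempala, \emph{Optimal outlier removal in high-dimensional spaces}, J. Comput. System Sci. \textbf{68} (2004), 335--373.

\bibitem{dkss} Z. Dvir, S. Kopparty, S. Saraf, M. Sudan, \emph{Extensions to the method of multiplicities, with applications to Kakeya sets and mergers}, SIAM J. Comput. \textbf{42} (2013), 2305--2328; arXiv:0901.2529.

\bibitem{flanders} H. Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{forster} J. Forster, \emph{A linear lower bound on the unbounded error probabilistic communication complexity}, J. Comput. System Sci. \textbf{65} (2002), 612--625.

\bibitem{hb} D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. \textbf{155} (2002), 553--595.

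\bibitem{hg} N. Howgrave-Graham, \emph{Approximate integer common divisors}, Cryptography and Lattices, Lecture Notes in Comput. Sci. \textbf{2146}, Springer, 2001, 51--66.

\bibitem{kane1} D. Kane, \emph{New bounds on the number of representations of $t$ as a binomial coefficient}, Integers \textbf{4} (2004), A7.

\bibitem{kane2} D. Kane, \emph{Improved bounds on the number of ways of expressing $t$ as a binomial coefficient}, Integers \textbf{7} (2007), A53.

\bibitem{kw} Z. King, R. S. Williams, \emph{A bound for repeated binomial coefficients having large prime power factors}, Notes Number Theory Discrete Math. \textbf{32} (2026), 430--438.

\bibitem{lecouvey} C. Lecouvey, \emph{Pl\"unnecke and Kneser type theorems for dimension estimates}, Combinatorica \textbf{34} (2014), 331--358.

\bibitem{ls} A. Leshem, E. Sayag, \emph{On the density of repeated entries in Pascal's triangle}, arXiv:2611.34736.

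\bibitem{mrstt} K. Matom\"aki, M. Radziwi{\l}{\l}, X. Shao, T. Tao, J. Ter\"av\"ainen, \emph{Singmaster's conjecture in the interior of Pascal's triangle}, Q. J. Math. \textbf{73} (2022), 1137--1177.

\bibitem{petridis} G. Petridis, \emph{New proofs of Pl\"unnecke-type estimates for product sets in groups}, Combinatorica \textbf{32} (2012), 721--733.

\bibitem{singmaster} D. Singmaster, \emph{How often does an integer occur as a binomial coefficient?}, Amer. Math. Monthly \textbf{78} (1971), 385--386.

\bibitem{walsh} M. N. Walsh, \emph{The algebraicity of ill-distributed sets}, Geom. Funct. Anal. \textbf{24} (2014), 959--967.

\end{thebibliography}

\end{document}
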